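\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\maxtwo}{\mathop{\rm max2}\nolimits}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\title{Send Mixed Signals Blindly -- Earn More, Know Less}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bro Miltersen and Sheffet, and independently Emek {\em et al.}, showed that the revenue-optimal mixed signaling scheme for a probabilistic single-item second price auction can be computed in polynomial time, provided that the auctioneer knows the valuations. We determine what remains of this theorem when she has only a prior. With $m$ item types, the best approximation factor attainable in polynomial time is $(\frac12+o(1))\ln m$, assuming the Exponential Time Hypothesis. This factor is attained by one fixed scheme, which uses neither the valuations nor the prior. We also prove that the largest ratio between the revenues of the best mixed and the best pure scheme, which is $2$ for known valuations, becomes $(1+o(1))\ln m$. Finally, we observe that the case of known valuations is solvable in strongly polynomial time.
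\end{abstract}

\section{Introduction}

\paragraph{Background} An auctioneer sells an item whose type, one of $m$ possibilities, she observes and the bidders do not. She broadcasts a signal about the type and then runs a 2nd price auction. Bro Miltersen and Sheffet \cite{BMS} proved three things about randomized, or {\em mixed}, signaling schemes in this model. The best one can be found by linear programming, it may earn twice as much as the best {\em pure} scheme, and it always earns at least $\B/2$. Here $\B$ is the optimal welfare after the most valuable bidder is removed.

All three results assume that the auctioneer knows the valuations, an assumption that \cite{BMS} itself questions. Emek {\em et al.} \cite{Emek} proved that the problem is NP-hard in the {\em Bayesian} model, where she has only a prior over the valuations, and asked how well it can be approximated. Cheng {\em et al.} \cite{Cheng} gave an {\em additive} approximation scheme for valuations in $[0,1]$. To our knowledge, the multiplicative question has remained open.

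\paragraph{Our Results} We answer this question, including the leading constant, and give tight Bayesian versions of the other two results. Let $H_k$ be the $k$th harmonic number.
\begin{itemize}
\item {\em Knowing nothing costs a factor of $\frac12\ln m$.} There is a scheme, depending only on $m$, that for every valuation matrix earns a $(2-o(1))/\ln m$ fraction of the optimal revenue for that matrix. Another such scheme always earns $\B/(1+H_{m-1})$. Both bounds are asymptotically tight (Theorem~\ref{thm:blind}).
\item {\em Working harder does not help.} Under the Exponential Time Hypothesis (ETH), no polynomial time algorithm approximates the optimal Bayesian revenue within $(\frac12-\eps)\ln m$, for any $\eps>0$ (Theorem~\ref{thm:hard}). With the previous item, this is our main result.
\item {\em Mixing earns much more.} The largest ratio between the optimal mixed and the optimal pure Bayesian revenue is $(1+o(1))\ln m$ (Theorem~\ref{thm:pure}).
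\end{itemize}
For known valuations, we also improve the running time in \cite{BMS,Emek} from polynomial to strongly polynomial (Observation~\ref{obs:strong}).

\paragraph{Discussion of the model} We use the Bayesian model of \cite{Emek}, in which the prior is an explicit list of valuation matrices with their probabilities. Our positive revenue guarantees hold matrix by matrix, so they do not depend on this representation. Multiplicative guarantees are of interest because signaling matters most in thin markets. There the revenue may be a $1/m$ fraction of the largest valuation or less, and a constant additive error exceeds it.

\paragraph{Related Research} Emek {\em et al.} \cite{Emek} independently found a linear program for known valuations. Building on Ghosh {\em et al.} \cite{Ghosh}, they also showed that mixing gains at most a factor of $2$ in that case. The Bayesian problem is tractable when $m$ is constant \cite{Xu}. Badanidiyuru {\em et al.} \cite{BBX} treat exponentially many types, with an additive guarantee for known valuations and a constant factor for a structured family of priors. Dughmi {\em et al.} \cite{DIR} bound the number of signals. From them we take the idea of blending in an uninformative signal to exploit a dominant bidder.

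Our hardness proof borrows several tools. Sampling at many scales is the standard source of logarithmic gaps for unique coverage \cite{DFHS,GL}. We hide a satisfying assignment using a protocol in the style of Feige, Kilian and Naor \cite{FKN}, for much the same reason that zero knowledge is used for the chromatic number in \cite{FK}. We also use the subspace designs of Guruswami and Kopparty \cite{GK}, the polynomial method for the joints problem \cite{Guth,KSS,Qui}, and a chain rule argument in the spirit of Raz \cite{Raz}. What we add is a way of combining them that turns a constant lower bound on list sizes into one of $m^{1-\eps}$.

\paragraph{Organization of Paper} Section~\ref{sec:model} fixes the model. Section~\ref{sec:earn} compares mixed and pure schemes. Section~\ref{sec:bench} gives the schemes that ignore the valuations, and Section~\ref{sec:work} shows that efficient algorithms cannot beat them. Section~\ref{sec:open} lists open problems.

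\section{Preliminaries -- The Bayesian Model}
\label{sec:model}

\subsection{The Problem}

There are $n\ge2$ bidders and $m\ge 2$ types. Type $j$ has probability $p_j$ and is worth $v_{i,j}\ge0$ to bidder $i$. We write $\psi_{i,j}=p_jv_{i,j}$. A {\em signal} is a vector $x\in[0,1]^m$, where $x_j$ is the probability of sending it when the type is $j$. A {\em scheme} $\varphi$ is a finite collection of signals summing to the all-ones vector. It is {\em pure} if all entries are $0$ or $1$. Bidders bid their conditional expected values, so, as derived in \cite{BMS,Emek}, the expected revenue is
\[
\rev(\varphi,\psi)=\sum_{x\in\varphi}\maxtwo_i\sum_j\psi_{i,j}x_j ,
\]
where $\maxtwo$ denotes the second largest value. We drop the normalization and call $\sum_j\psi_{i,j}x_j$ the {\em bid} of $i$. If the auctioneer picks one of several schemes at random and announces her pick, their revenues are averaged.

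In a Bayesian instance, the valuation matrix is drawn from a prior, independently of the type, after the scheme is fixed. We write $\OPT=\sup_\varphi\E_\psi\,\rev(\varphi,\psi)$, and $\OPT(\psi)$ for the optimum when $\psi$ is known. Clearly $\OPT\le\E\,\OPT(\psi)$.

\subsection{Notation and Benchmarks}

Fix $\psi$. Let $w_1(j)$ be a bidder with the highest value for type $j$, and let $d(i)=\{j:w_1(j)=i\}$. Put $s_j=\maxtwo_i\psi_{i,j}$ and $\delta_j=\psi_{w_1(j),j}-s_j$, and let
\[
D_i=\sum_{j\in d(i)}\delta_j,\qquad D=\sum_iD_i,\qquad \Gamma=D-\max_iD_i .
\]
Revealing the type earns $R_1=\sum_js_j$. The benchmark of \cite{BMS} and a sharper one are
\[
\B=\min_{i'}\sum_j\max_{i\ne i'}\psi_{i,j}=R_1+\Gamma,\qquad \B^*=R_1+\min\{\Gamma,D/2\}.
\]
For any $i'$, the second highest bid is at most $\sum_jx_j\max_{i\ne i'}\psi_{i,j}$, as noted in \cite{Emek}. It is also at most the average of the two highest bids, hence at most $\sum_jx_j(s_j+\delta_j/2)$. Summing over signals gives
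\begin{equation}\label{eq:upper}
\OPT(\psi)\le\B^*\le\B .
\end{equation}

\section{Earning More from Unknown Bidders}
\label{sec:earn}

Suppose that the auctioneer announces a set consisting of the true type and $k-1$ random decoys. This {\em $k$-decoy scheme} earns
\[
R_k=\frac mk\;\E_{S}\ \maxtwo_i\sum_{j\in S}\psi_{i,j},
\]
where $S$ is a uniformly random set of $k$ types. Together, the decoy schemes pay for the benchmark.

\begin{claim}\label{clm:decoy}
For every $\psi$, we have $\Gamma\le\sum_{k=2}^m R_k/(k-1)$.
\end{claim}
\begin{proof}
For a set $S$ of types, let $D_i(S)=\sum_{j\in S\cap d(i)}\delta_j$, and define
\[
g(S)=\maxtwo_iD_i(S),\qquad \Gamma(S)=\sum_iD_i(S)-\max_iD_i(S).
\]
Say that bidder $1$ attains the maximum, and let $\gamma=D_1(S)-g(S)$. Removing a type $j\notin d(1)$ from $S$ lowers $\Gamma(S)$ by $\delta_j$, and these losses sum to $\Gamma(S)$. Removing $j\in d(1)$ lowers it by $\max\{0,\delta_j-\gamma\}$, and these losses sum to at most $D_1(S)-\gamma=g(S)$. Hence
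\[
\sum_{j\in S}\Gamma(S\setminus\{j\})+g(S)\ge(|S|-1)\,\Gamma(S).
\]
Let $\Gamma_k$ and $g_k$ be the averages over sets of size $k$. Then
\[
\frac{\Gamma_k}{k}-\frac{\Gamma_{k-1}}{k-1}\le\frac{g_k}{k(k-1)}\le\frac{R_k}{m(k-1)}.
\]
Sum over $k=2,\dots,m$, using $\Gamma_1=0$ and $\Gamma_m=\Gamma$.
\end{proof}

The following {\em harmonic prior} shows that these weights are the right ones. Draw $K\in\{2,\dots,m\}$ with $\Pr[K\ge r]=1/(r-1)$ for $2\le r\le m$. Let $E$ consist of the first $K$ types in a random ordering. There are $m$ bidders, $\psi_{j,j}=1$ for $j\in E$, and all other entries are $0$.

\begin{claim}\label{clm:prior}
Under the harmonic prior, a signal $x$ earns at most $\frac1m\sum_jx_j$ in expectation, so $\OPT\le1$. On the other hand, $\E\,\B=H_{m-1}$ and $\E\,\OPT(\psi)=(1+H_{m-1})/2$.
\end{claim}
\begin{proof}
Fix a set $S$ with $|S|\ge2$, and let $T$ be the position of its second member in the ordering. Given $T$, its first member is uniformly placed among the first $T-1$ positions. So
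\[
\Pr[|S\cap E|\ge2]=\Pr[K\ge T]=\E\,\frac1{T-1}=\Pr[\text{position $1$ is in }S]=\frac{|S|}m.
\]
Apply this to the level sets $S=\{j:x_j>\ell\}$ and integrate over $\ell$. For the rest, $\E K=1+H_{m-1}$ and $\B=K-1$. Also $\OPT(\psi)=K/2$, by \eqref{eq:upper} and by the scheme that splits each type of $E$ evenly among the pairs in $E$ that contain it.
\end{proof}

\begin{theorem}\label{thm:pure}
In every Bayesian instance, some pure scheme earns at least $\OPT/(H_{m-1}+5)$. There are instances in which every pure scheme earns at most $(1+o(1))\OPT/\ln m$.
\end{theorem}
\begin{proof}
Let $P$ be the best pure revenue. Cut a random ordering of the types into $\lfloor m/k\rfloor$ blocks of size $k$ and a remainder. This earns at least $\lfloor m/k\rfloor\frac km\E R_k$ on average, so $\E R_k\le(1+2k/m)P$. Also $\E R_1\le P$. By \eqref{eq:upper} and Claim~\ref{clm:decoy},
\[
\OPT\le\E\,\B\le P+\sum_{k=2}^m\frac{1+2k/m}{k-1}\,P\le(H_{m-1}+5)P.
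\]

For the example, take the harmonic prior, but replace $E$ by the empty set when $K\le\lceil\ln m\rceil$. Add a type $0$, and a bidder $0$ who wants only this type, with $\psi_{0,0}=m$. For each $j\ge1$, use the signal with $x_j=1$, $x_0=1/m$ and no other types. This mixed scheme earns $\E|E|=\ln m-O(\ln\ln m)$. In a pure scheme, the signal containing type $0$ earns at most $\Pr[E\ne\emptyset]\le1/\ln m$. The other signals earn at most $1$ in total, by Claim~\ref{clm:prior}.
\end{proof}

\section{Competing with the Benchmark Blindly}
\label{sec:bench}

Let $\rho$ be a distribution on $[m]$. In the {\em ranking scheme} with profile $\rho$, the auctioneer draws $r\sim\rho$ and announces a random ordering of the types in which the true type has position $r$. Writing $\pi(j)$ for the position of $j$ in a uniformly random ordering, its revenue is
\[
m\,\E_\pi\maxtwo_i\sum_j\psi_{i,j}\,\rho(\pi(j)).
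\]
The uniform profile on $[k]$ earns $R_k$.

\begin{theorem}\label{thm:blind}
For every $m$ there are schemes $\varphi_1,\varphi_2$ such that, for every $n$ and every $\psi$,
\[
\rev(\varphi_1,\psi)\ge\frac{\B}{1+H_{m-1}},\qquad
\rev(\varphi_2,\psi)\ge\frac{2-o(1)}{\ln m}\,\B^*\ge\frac{2-o(1)}{\ln m}\,\OPT(\psi),
\]
where $o(1)$ depends only on $m$. No scheme can guarantee more than $\B/H_{m-1}$, or more than $2\,\OPT(\psi)/(1+H_{m-1})$, even in expectation over a known prior.
\end{theorem}
\begin{proof}
The last sentence is Claim~\ref{clm:prior}. Let $\varphi_1$ be the $k$-decoy scheme, where $k=1$ has weight $1$ and each $k\ge2$ has weight $1/(k-1)$. Its guarantee follows from Claim~\ref{clm:decoy}.

For $\varphi_2$, we may assume that $m$ is large. Let $h=H_m$, and let $\varphi_0$ be the ranking scheme with profile $z(r)/(3hm)$, where
\[
z(r)=h+m/r+hm\cdot[r=1].
\]
Put $\eps=60/\lfloor\ln h\rfloor$. The scheme $\varphi_2$ reveals the type with probability $\eps$, runs $\varphi_0$ with probability $\eps$, and otherwise runs $\varphi_1$. Revelation earns $\eps R_1\ge2R_1/\ln m$. It remains to earn $(2-o(1))\min\{\Gamma,D/2\}/\ln m$ from the other two parts. We may assume that $\Gamma>0$ and that $D_1=\max_iD_i$.

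If $D_1\le\Gamma/\sqrt h$, then $\Gamma\ge(1-o(1))D$, and $\varphi_1$ suffices.

Otherwise we use $\varphi_0$, which earns $\frac1{3h}\E_\pi\maxtwo_i\sum_j\psi_{i,j}z(\pi(j))$. The sum for bidder $1$ is at least $hD_1\ge\sqrt h\,\Gamma$. The sum for some other bidder is at least $Y=\max_{j\notin d(1)}\delta_jz(\pi(j))$.

Fix $\ell\in[\Gamma,\sqrt h\,\Gamma]$, and consider the types $j\notin d(1)$ with $\delta_j\ge\Gamma/(2m)$. Their values $\delta_j$ sum to at least $\Gamma/2$. As $h\ge4$, such a type makes $Y\ge\ell$ whenever
\[
\pi(j)\le k_j:=\max\{1,\lfloor m\delta_j/\ell\rfloor\},
\]
and $k_j\ge m\delta_j/(2\ell)$. Expose the positions of these types in order of decreasing $k_j$. If all earlier types have failed, then the first $k_j$ positions are still free, so $j$ succeeds with probability at least $k_j/m$. Therefore $\Pr[Y\ge\ell]\ge1-e^{-\Gamma/(4\ell)}\ge\Gamma/(5\ell)$. Integrating over $\ell$ shows that $\varphi_0$ earns at least $\Gamma\ln h/(30h)$. Its contribution to $\varphi_2$ is thus at least $2\Gamma/h$.
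\end{proof}

\begin{corollary}\label{cor:alg}
The value $\OPT$ can be approximated within $(\frac12+o(1))\ln m$ in deterministic polynomial time. A scheme attaining this factor, listed explicitly with $O(m^2)$ signals, can be found in randomized polynomial time.
\end{corollary}
\begin{proof}
We can compute $\E\,\B^*$, and $\frac{2-o(1)}{\ln m}\E\,\B^*\le\OPT\le\E\,\B^*$. For an explicit scheme, draw one ordering $\pi$. For any profile $\rho$, the $m$ signals $(\rho(\pi'(j)))_j$, where $\pi'$ ranges over the cyclic shifts of $\pi$, form a scheme. Its revenue, averaged over $\pi$, equals that of the ranking scheme. Make this replacement for the $O(m)$ profiles in $\varphi_2$. The resulting revenue is always at most $\E\,\B^*$, and its mean is $\Omega(\E\,\B^*/\ln m)$. So with high probability, the best of $m$ trials earns at least $1-1/\ln m$ times the mean.
\end{proof}

\section{Working Harder Does Not Help}
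\label{sec:work}

By the sparsification lemma \cite{IPZ}, ETH says that 3SAT with $N_0$ clauses cannot be decided in time $2^{o(N_0)}$.

\begin{theorem}\label{thm:hard}
Assume ETH. For every $\eps>0$, no polynomial time algorithm approximates $\OPT$ within a factor of $(\frac12-\eps)\ln m$ for all large $m$, even if all valuations $v_{i,j}$ are $0$ or $1$.
\end{theorem}

The revenue of an explicit scheme is easy to evaluate, so the theorem also covers algorithms that output schemes. The randomized version of ETH gives the same conclusion for randomized algorithms. We rely on two known results.
\begin{itemize}
\item {\em Short PCPs} \cite{Dinur}. There are a constant $\eps_0>0$ and a polynomial time reduction that maps a 3CNF formula with $N_0$ clauses to one with $N=N_0(\log N_0)^{O(1)}$ clauses. Satisfiable formulas stay satisfiable. For unsatisfiable formulas, every assignment violates at least $\eps_0N$ clauses of the output.
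\item {\em Parallel repetition} \cite{Raz,Rao}. For all $\eps_1,\eps_2>0$ there is a $\tau$ such that the $\tau$-fold repetition of any projection game of value at most $1-\eps_1$ has value less than $\eps_2$, whatever the alphabet sizes.
\end{itemize}
From now on, ``the formula'' is the output of the first reduction. We first reduce a labeling problem to signaling, and then construct hard instances of the labeling problem.

\subsection{From Labelings to Auctions}

A {\em labeled graph} is a bipartite graph on $U\cup V$ with a distribution $\mu$ on its edges. Each vertex $w$ has a label set $\Sigma_w$, and a distribution $P_w$ with full support on it. Each edge $uv$ has a map $\pi_{uv}:\Sigma_u\to\Sigma_v$.

The graph is {\em covered} if there is a random labeling $\sigma$ such that $\pi_{uv}(\sigma(u))=\sigma(v)$ on all edges, and $\sigma(w)$ has distribution $P_w$ for every $w$.

Given weights $y_w:\Sigma_w\to\mathbb{R}_{\ge0}$, write
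\[
y_{uv}(b)=\sum_{\alpha:\,\pi_{uv}(\alpha)=b}y_u(\alpha),\qquad
Y_U=\E_{uv\sim\mu}\sum_\alpha y_u(\alpha),\qquad Y_V=\E_{uv\sim\mu}\sum_by_v(b).
\]
The graph is {\em $(L,\eta)$-sound} if, for all weights and all lists $A_v\subseteq\Sigma_v$ of size at most $L$,
\[
\Omega:=\E_{uv\sim\mu}\sum_{b\in A_v}\min\{y_v(b),y_{uv}(b)\}\le\eta\,(Y_U+Y_V).
\]

\begin{claim}\label{clm:gadget}
Fix $\eps>0$. Given a labeled graph and an integer $L\ge2$, we can build a Bayesian instance with $\sum_w|\Sigma_w|$ types and $0/1$ valuations, and a number $\kappa>0$, in time polynomial in $L$ and the size of the graph. If the graph is covered, then $\kappa\,\OPT\ge\ln L-2$. If it is $(L,\eta)$-sound, then $\kappa\,\OPT\le2(1+\eps+\eta\ln L)$.
\end{claim}
\begin{proof}
The types are the pairs $(w,\alpha)$ with $\alpha\in\Sigma_w$, and $(w,\alpha)$ has probability $P_w(\alpha)/|U\cup V|$. Take the least prime $Q\ge\max\{L,\max_v|\Sigma_v|\}$, and identify each $\Sigma_v$ with a subset of $\F_Q=\{0,\dots,Q-1\}$. Fix an even $J\ge2$ with $(2/\eps)^J/J!\le\eps/2$. For $\lceil Q/L\rceil\le j<Q$, put
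\[
\omega_j=\frac Q{j(j+1)}=\int_{j/Q}^{(j+1)/Q}\frac{d\rho}{\rho^2}.
\]
Then $\sum_j\omega_j\le L$, and $\Lambda:=\sum_j\omega_j\,j/Q$ lies between $\ln L-2$ and $\ln L$.

To draw the valuations, pick $uv\sim\mu$, pick $j$ with probability proportional to $\omega_j$, and pick a random polynomial $f$ over $\F_Q$ of degree less than $J$. A label $b\in\Sigma_v$ is {\em present} if $f(b)<j$. Given $j$, these events are $J$-wise independent, each with probability $j/Q$. Each present label $b$ brings two bidders. One has value $1$ for the type $(v,b)$. The other has value $1$ for each type $(u,\alpha)$ with $\pi_{uv}(\alpha)=b$. All other values are $0$.

For a signal $x$, let $y_w(\alpha)=P_w(\alpha)x_{(w,\alpha)}$. Up to the factor $|U\cup V|$, the two bidders of a present label $b$ bid $y_v(b)$ and $y_{uv}(b)$. Let $M$ be the second highest of all these bids, and let $\kappa=|U\cup V|\sum_j\omega_j$. Then $\kappa$ times the expected revenue of $x$ equals $\E_{uv}\sum_j\omega_j\E_f M$.

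Suppose that the graph is covered. Use one signal for each labeling $\sigma$, with $x_{(w,\sigma(w))}=\Pr[\sigma]/P_w(\sigma(w))$ for all $w$ and zeros elsewhere. These signals form a scheme. We have $M=\Pr[\sigma]$ whenever $\sigma(v)$ is present, so $\kappa\,\OPT\ge\Lambda$.

Now suppose that the graph is sound. Fix a signal, and let $A_v$ consist of the $L$ labels with the largest $y_v$ (all labels, if there are fewer). Fix an edge and a level $\ell>0$. Let $n_1$ of the $2|\Sigma_v|$ potential bids exceed $\ell$, and let $n_2$ labels of $A_v$ have both bids above $\ell$. We show that
\begin{equation}\label{eq:level}
\sum_j\omega_j\Pr_f[M>\ell]\le(1+\eps)n_1+\Lambda n_2 .
\end{equation}
This is trivial if $n_1\ge L$ or $n_1=0$. Otherwise, every $b$ with $y_v(b)>\ell$ lies in $A_v$. So $M>\ell$ requires one of two events. The first is that one of the $n_2$ labels is present, which contributes at most $\Lambda n_2$. The second is that two labels are present among the at most $n_1$ labels having a bid above $\ell$.

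Write $\rho=j/Q$ and $F(\rho)=\Pr[\mathrm{Bin}(n_1,\rho)\ge2]$. By the Bonferroni inequalities, truncated at orders $J$ and $J+1$, the second event has probability at most $F(\rho)+(n_1\rho)^{J+1}/J!$. As $F$ is increasing,
\[
\sum_j\omega_jF(j/Q)\le\int_0^1F(\rho)\,\frac{d\rho}{\rho^2}=n_1-1 .
\]
Since $\omega_j\le1/(Q\rho^2)$, the error terms with $\rho\le2/(\eps n_1)$ contribute at most $n_1(2/\eps)^J/J!\le\eps n_1/2$. The remaining $j$ have total weight $\sum\omega_j\le\eps n_1/2$, and for them we bound the probability by $1$. This proves \eqref{eq:level}.

Integrate \eqref{eq:level} over $\ell$ and average over edges. We find that $\kappa$ times the revenue of the signal is at most
\[
(1+\eps)(Y_U+Y_V)+\Lambda\Omega\le(1+\eps+\eta\ln L)(Y_U+Y_V).
\]
Over the signals of a scheme, $Y_U$ and $Y_V$ each sum to $1$.
\end{proof}

\subsection{Tests with Known Answer Distributions}

The distributions $P_w$ must be computed without knowing a satisfying assignment. We therefore mask the assignment. We also group its bits into a sublinear number of long variables.

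\begin{claim}\label{clm:csp}
For every integer $K\ge1$ there is a $\zeta>0$ for which the following can be computed from the formula in time $2^{O(k)}$:
\begin{itemize}
\item an integer $k$ with $N^{1/2}\le k\le O(N^{1-\zeta})$, and a set $\C$ of $N^{O(1)}$ tests;
\item for each test $c$, a scope $I_c\subseteq[k]$ and a distribution $P_c$, with support of size $2^{O(k)}$, on assignments $\xi:I_c\to\{0,1\}^k$.
\end{itemize}
If the formula is satisfiable, there is a random $X:[k]\to\{0,1\}^k$ whose restriction to $I_c$ has distribution $P_c$, for every $c$.

If it is unsatisfiable, then the following holds. Choose $\xi^c\in\supp P_c$ for at least half of the tests $c$, and let $\Xi_i$ be the set of values that the chosen assignments give to $i$. Then $|\Xi_i|>K$ for at least $k/8$ indices $i$.
\end{claim}
\begin{proof}
{\em Masking.} For each Boolean variable, introduce two bits, collected in vectors $A$ and $B$. For each clause $C$, introduce symbols $M_C\in\F_8\setminus\{0\}$ and $T_C,G_C,G'_C\in\F_8$. Identify $\F_8$ additively with $\F_2^3$. Let $\alpha_C$ consist of the $A$-bits of the three literals of $C$, flipped for negated literals, and let $\beta_C$ consist of their $B$-bits. Each clause has three {\em checks}:
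\[
G_C=M_C\alpha_C+T_C,\qquad G'_C=M_C\beta_C+T_C,\qquad G_C\ne G'_C .
\]
Together they imply $\alpha_C+\beta_C\ne0$, which says that the assignment $A+B$ satisfies $C$. So if the formula is unsatisfiable, any choice of symbols fails an $\eps_0/3$ fraction of the checks.

Given a satisfying assignment $\chi$, draw $A,M,T$ uniformly and independently, set $B=A+\chi$, and define $G,G'$ by the first two checks. The law of $(A,M,T,G)$ does not depend on $\chi$, and neither does the law of $(B,M,T,G')$. The pairs $(G_C,G'_C)$ are independent and uniform among unequal pairs. These descriptions define three laws whether or not $\chi$ exists.

{\em Grouping.} Let $\tau$ be a constant, fixed below, and let $g=\lceil N^{\tau/(\tau+1)}\rceil$. Cut each of the six families $A,B,M,T,G,G'$ into $O(N/g)$ blocks of at most $g$ symbols. A check reads at most six blocks, all governed by one of the three laws. Their joint law is computable in time $2^{O(g)}$, and every assignment in its support passes the check.

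{\em Repetition.} Consider the following projection game. The first prover gets a random check, and answers with an assignment in the support of its law. The second gets a random block read by this check, and answers with a value for it. They win if the answers agree. In the unsatisfiable case, the value is at most $1-\eps_0/18$. Fix $\tau$ so that the repeated game then has value less than $1/(4K)$.

The tests are the $\tau$-tuples of checks, and the variables are the $\tau$-tuples of blocks. A test reads all the variables that can accompany it in the repeated game, and $P_c$ is induced by the product of the $\tau$ laws. In the satisfiable case, $\tau$ independent runs of the masking give $X$.

In the unsatisfiable case, let $\lambda_i$ be the probability that the second prover is asked $i$. The variables with $|\Xi_i|>K$ have total weight $\sum\lambda_i\ge1/4$. Otherwise, with probability at least $1/4$, the questions $(c,i)$ would be such that $\xi^c$ is chosen and $|\Xi_i|\le K$. Answering $\xi^c$ and a random element of $\Xi_i$ would then win with probability at least $1/(4K)$.

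{\em Equalizing.} There are $O((N/g)^\tau)=O(g)$ variables, each of $O(g)$ bits. Let $k_0=\Theta(g)$ be at least as large as both numbers and as $g$. Replace variable $i$ by $\lceil k_0\lambda_i\rceil$ identical copies, all read by the tests that read $i$. The new number $k$ of variables lies in $[k_0,2k_0]$, and we pad the values to $k$ bits. At least $k_0/4\ge k/8$ of the new variables have $|\Xi_i|>K$.
\end{proof}

\subsection{Points and Flats}

Fix an integer $a\ge7$, and apply Claim~\ref{clm:csp} with $K=2^{8a^2}$. Let $\theta=1/(12a)$, and let $q$ be the least prime that is at least $(24a^2k)^a$. Let $\mathcal P$ be the space of polynomials in $\F_q[Z]$ of degree less than $ak$. A {\em point} is an element of $\F_q^k\times\mathcal P$.

We view a string $\xi\in\{0,1\}^k$ as a polynomial of degree less than $k$. For $i\in[k]$, define the {\em direction}
\[
\mathbf e_i(\xi)=\bigl(e_i,\ (Z-i)^{(a-1)k}\,\xi(Z)\bigr),
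\]
where $e_i$ is the $i$th unit vector. A {\em flat} of the test $c$ is a translate of $\mathrm{span}\{\mathbf e_i(\xi_i):i\in I_c\}$, for some $\xi\in\supp P_c$. We regard the test as part of the flat.

In the satisfiable case, the $k$ directions of a single assignment $X$ span flats of all the tests. Throughout this subsection we assume that the formula is {\em unsatisfiable}, and we show that almost the entire space is then needed. The first step is the Wronskian argument of \cite{GK}.

\begin{claim}\label{clm:span}
Choose one flat for each of at least half of the tests. Then the directions of these flats span a space of dimension at least $(a-2)k$.
\end{claim}
\begin{proof}
The flats define sets $\Xi_i$ as in Claim~\ref{clm:csp}. Let $W\subseteq\mathcal P$ be spanned by the polynomials $(Z-i)^{(a-1)k}(\xi-\xi')$, for $i\in[k]$ and $\xi,\xi'\in\Xi_i$. The span of the directions contains $\{0\}\times W$, and $W\neq\{0\}$. Suppose that $\dim W<(a-2)k$.

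The Wronskian of a basis of $W$ depends on the basis only through a nonzero scalar. It is nonzero: for a basis with distinct degrees, all less than $q$, its leading coefficient is a nonzero multiple of the Vandermonde determinant of these degrees. Its degree is less than $a^2k^2$.

An affine space of dimension $d$ contains at most $2^d$ vectors with $0/1$ entries, since it projects injectively onto some $d$ coordinates. So if $|\Xi_i|>2^{8a^2}$, then $W$ has a basis in which $8a^2$ elements are divisible by $(Z-i)^{(a-1)k}$. Their derivatives of order less than $\dim W$ are divisible by $(Z-i)^k$. Hence the Wronskian is divisible by $(Z-i)^{8a^2k}$. This holds for at least $k/8$ distinct $i$, which contradicts the bound on its degree.
\end{proof}

For a set $S$ of points, call a flat {\em $S$-rich} if at least a $\theta$ fraction of its points lie in $S$. The next step follows the proof of the joints theorem \cite{KSS,Qui}.

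\begin{claim}\label{clm:joints}
Let $S$ be nonempty, and suppose that every point of $S$ lies on $S$-rich flats of at least half of the tests. Then $|S|\ge q^{(a-3)k}$.
\end{claim}
\begin{proof}
Let $r=(a-2)k$ and $d=\lceil\theta q\rceil-1$. By Claim~\ref{clm:span}, the rich flats through each $z\in S$ have $r$ linearly independent directions. Choose a linear map $\lambda$ from the points to $\overline{\F}_q^{\,r}$ that keeps each of these $r$-tuples independent over the algebraic closure $\overline{\F}_q$. Such a map exists, because its matrix need only avoid the zeros of finitely many nonzero polynomials over an infinite field.

Suppose that $|S|<\binom{d+r}{r}$. Then some nonzero polynomial $f$ of degree at most $d$ vanishes on $\lambda(S)$. Take one of least degree. On a rich flat, $f\circ\lambda$ is a polynomial of degree less than $\theta q$ that vanishes at a $\theta$ fraction of the points. By the Schwartz--Zippel lemma, it is the zero polynomial. So at each point of $\lambda(S)$, the derivative of $f$ vanishes in $r$ independent directions, and the gradient is zero. By minimality, all partial derivatives of $f$ are identically zero. Since $\deg f<q$, the polynomial $f$ is a nonzero constant, a contradiction. Therefore
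\[
|S|\ge\Bigl(\frac dr\Bigr)^r\ge\Bigl(\frac q{24a^2k}\Bigr)^{(a-2)k}\ge q^{(1-1/a)(a-2)k}\ge q^{(a-3)k}.\qedhere
\]
\end{proof}

We now restate this in terms of entropy $\Ent$ (with natural logarithms), in a form that survives taking products.

\begin{claim}\label{clm:entropy}
Let $\Phi=(\Phi_1,\dots,\Phi_t)$ be random flats, with tests $c=(c_1,\dots,c_t)$, and let $z=(z_1,\dots,z_t)$ be random points with $z_j\in\Phi_j$. The joint distribution is arbitrary. Write $|\Phi|=\prod_j|\Phi_j|$ and
\[
\Delta_1=\E\ln|\Phi|-\Ent(z\mid\Phi),\qquad\Delta_2=t\ln|\C|-\Ent(c\mid z).
\]
Then
\[
\Delta_1+\Delta_2\ge\theta^2\Bigl(t-\frac{\Ent(z)}{(a-4)k\ln q}\Bigr).
\]
\end{claim}
\begin{proof}
Let first $t=1$. As $\Delta_1,\Delta_2\ge0$, it suffices to show that $\Delta_1+\Delta_2\le\theta^2$ implies $\Ent(z)\ge(a-4)k\ln q$. By the inequalities of Pinsker and Jensen, the law of $z$ given $\Phi$ is on average within total variation distance $\theta$ of uniform on $\Phi$. Likewise, the law of $c$ given $z$ is on average within $\theta$ of uniform on $\C$.

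Let $S_0$ be the set of points of probability greater than $q^{-(a-3)k}$, so that $|S_0|<q^{(a-3)k}$. We prune $S=S_0$ in two phases. First, delete the points given which the law of $c$ is more than $1/4$ away from uniform. They have total probability at most $4\theta$. Second, as long as possible, delete a point $z\in S$ with $\Pr[\Phi\text{ is not $S$-rich}\mid z]>1/4$.

For each flat, let $S_\Phi$ be its intersection with $S$ at the first moment of the second phase at which it is not rich. If there is no such moment, let $S_\Phi=\emptyset$. Since $|S_\Phi|<\theta|\Phi|$, we have $\Pr[z\in S_\Phi]\le2\theta$. A point deleted in the second phase satisfies $\Pr[z\in S_\Phi\mid z]>1/4$, because it was still in $S$ when the flats that cause its deletion were first not rich. So these points have total probability at most $8\theta$.

At a surviving point, the tests with a rich flat through it have conditional probability at least $3/4$. They are therefore at least half of all tests. By Claim~\ref{clm:joints}, no point survives. Thus $\Pr[z\in S_0]\le12\theta=1/a$, and
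\[
\Ent(z)\ge(1-1/a)(a-3)k\ln q\ge(a-4)k\ln q.
\]

For general $t$, we have
\[
\Ent(z\mid\Phi)\le\sum_j\Ent(z_j\mid\Phi_j,z_{<j}),\qquad
\Ent(c\mid z)\le\sum_j\Ent(c_j\mid z_j,z_{<j}),\qquad
\Ent(z)=\sum_j\Ent(z_j\mid z_{<j}).
\]
Apply the case $t=1$ to $(\Phi_j,z_j)$ conditioned on each value of $z_{<j}$, average, and sum over $j$.
\end{proof}

\subsection{The Reduction}

We define a labeled graph $\mathcal G$. The vertices of $V$ are the vectors $v\in\F_q^k$, with labels $b\in\mathcal P$ and with $P_v$ uniform. Thus a labeled vertex $(v,b)$ is a point.

A vertex $u\in U$ is a test $c$ together with a coset of $\mathrm{span}\{e_i:i\in I_c\}$ in $\F_q^k$. Its labels are the flats of $c$ that project onto this coset. To sample $P_u$, draw $\xi\sim P_c$, and pick uniformly among the labels with the directions given by $\xi$.

To sample an edge, pick $c$ and $v$ uniformly and independently, and let $u$ be given by $c$ and the coset through $v$. A label $\Phi$ of $u$ contains exactly one point of the form $(v,b)$, and we set $\pi_{uv}(\Phi)=b$.

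Let $\mathcal G^t$ be the $t$-fold product, with tuples as vertices and labels, product distributions, and coordinatewise maps.

\begin{claim}\label{clm:graph}
If the formula is satisfiable, then $\mathcal G^t$ is covered. If not, then $\mathcal G^t$ is $(L,\eta)$-sound for $L=q^{(a-6)kt}$ and $\eta=e^{-\theta^2t/(2a)}$.
\end{claim}
\begin{proof}
In the satisfiable case, take $X$ from Claim~\ref{clm:csp} and an independent uniform $b_0\in\mathcal P$. The affine space $(0,b_0)+\mathrm{span}\{\mathbf e_i(X_i):i\in[k]\}$ has exactly one point above each $v$, and its part above the coset of each $u$ is a label of $u$. This labeling is consistent on all edges. The laws of $X$ and of the shift $b_0$ give it the marginals $P_u$ and $P_v$. Independent copies cover $\mathcal G^t$.

In the unsatisfiable case, fix weights and lists in $\mathcal G^t$ with $\Omega>0$. Consider an edge $uv$ and a label $\Phi$ of $u$, and put $b=\pi_{uv}(\Phi)$ and $z=(v,b)$. Define
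\[
\nu(\Phi,z)=\frac{\mu(u,v)}{\Omega}\;y_u(\Phi)\,\min\Bigl\{1,\frac{y_v(b)}{y_{uv}(b)}\Bigr\}
\]
if $b\in A_v$ and $y_u(\Phi)>0$, and $\nu(\Phi,z)=0$ otherwise. By the definition of $\Omega$, this is a probability distribution. Note that $\Phi$ determines $u$, as does the pair $(c,v)$. Also $\mu(u,v)=\mu(u)/|\Phi|=\mu(v)/|\C|^t$. Hence
\[
\nu(\Phi,z)\le\frac{\mu(u)\,y_u(\Phi)}{\Omega\,|\Phi|},\qquad
\nu(c,z)\le\frac{\mu(v)\,y_v(b)}{\Omega\,|\C|^t}.
\]
By Jensen's inequality,
\[
\Delta_1=\E_\nu\ln\frac{|\Phi|\,\nu(\Phi,z)}{\nu(\Phi)}\le\E_\nu\ln\frac{\mu(u)y_u(\Phi)}{\Omega\,\nu(\Phi)}\le\ln\frac{Y_U}\Omega ,
\]
and in the same way $\Delta_2\le\ln(Y_V/\Omega)$.

On the other hand, $z$ takes at most $q^{kt}L=q^{(a-5)kt}$ values. So Claim~\ref{clm:entropy} gives $\Delta_1+\Delta_2\ge\theta^2t/(a-4)\ge\theta^2t/a$. It follows that $\Omega\le\eta\sqrt{Y_UY_V}\le\eta(Y_U+Y_V)$.
\end{proof}

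\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $t=\lceil\ln^2k\rceil$. Apply Claim~\ref{clm:gadget} to $\mathcal G^t$, with a constant $\eps'$ in place of $\eps$ and with $L,\eta$ from Claim~\ref{clm:graph}. Since $\ln L=O(k\ln^3k)$, we have $\eta\ln L=o(1)$. So $\kappa\,\OPT\ge\ln L-2$ if the formula is satisfiable, and $\kappa\,\OPT\le2(1+\eps'+o(1))$ if it is not.

There are $q^{(a+1)k}$ points. For large $k$, there are at most $|\C|\,2^{O(k)}q^{(a+1)k}\le q^{(a+2)k}$ flats. The types are the $t$-tuples of points and the $t$-tuples of flats, so $m\le2q^{(a+2)kt}$ and $\ln L\ge\frac{a-6}{a+3}\ln m$. For $a$ large and $\eps'$ small, the ratio between the two cases therefore exceeds $(\frac12-\eps)\ln m$.

The instance is built in time $\exp(O(k\ln^3k))$. This is $2^{o(N_0)}$, because $k=O(N^{1-\zeta})$ and $N=N_0(\log N_0)^{O(1)}$. A polynomial time approximation within $(\frac12-\eps)\ln m$ would thus refute ETH.
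\end{proof}

\subsection{An Observation on Known Valuations}

Dadush {\em et al.} \cite{Dadush} solve, in strongly polynomial time, every linear program $\max\{c^\top x:Ax=b,\ x\ge0\}$ in which each column of $A$ has at most two nonzero entries. The structure of optimal signals found in \cite{BMS} gives a program of this form.

\begin{observation}\label{obs:strong}
For known valuations, an optimal mixed scheme can be computed in strongly polynomial time.
\end{observation}
\begin{proof}
Let $x_j\ge0$ be the probability of revealing type $j$. For $i\ne w_1(j)$, let $y_{j,i}\ge0$ be the probability that type $j$ is sent to a signal named after the pair $\{w_1(j),i\}$. Maximize $\sum_jx_js_j+\frac12\sum_{j,i}y_{j,i}(\psi_{w_1(j),j}+\psi_{i,j})$ subject to
\begin{align*}
x_j+\sum_{i\neq w_1(j)}y_{j,i}&=1&&\text{for each type }j,\\
\sum_{j\in d(i)}y_{j,i'}(\psi_{i,j}-\psi_{i',j})&=\sum_{j\in d(i')}y_{j,i}(\psi_{i',j}-\psi_{i,j})&&\text{for each pair }\{i,i'\}.
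\end{align*}
Each variable occurs in at most two equations. In a feasible solution, $i$ and $i'$ tie on their signal, so the scheme earns at least the objective value.

Conversely, following \cite{BMS}, take a signal of any scheme, with top two bidders $i$ and $i'$. Move the types outside $d(i)\cup d(i')$ to the revealing signals. Each unit of type $j$ earns $s_j$ there, and lowers both bids by at most $s_j$. If one of the two, say $i$, now bids more, also move amounts of the types in $d(i)$ until they tie. This lowers the bid of $i'$ by no more than it earns. Adding up the signals of each pair gives a feasible solution whose value is at least the original revenue.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:open}

When the valuations are known, optimal signaling is easy. When only a prior is known, and assuming ETH, an efficient auctioneer can guarantee asymptotically no more than one who ignores the prior. In the hard instances the prior does allow much higher revenue, but a scheme that collects it cannot be found efficiently. Some questions remain.
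\begin{itemize}
\item Our reduction takes subexponential time, so it does not prove NP-hardness. Does the threshold $\frac12\ln m$ hold assuming only $\mathrm{P}\ne\mathrm{NP}$?
\item The hard priors are strongly correlated across bidders. Is there a constant factor approximation when the bidders are independent?
\item The $o(1)$ term in Theorem~\ref{thm:blind} is $O(1/\ln\ln m)$. What is the exact guarantee of the best blind scheme for each $m$?
\end{itemize}

\end{document}
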